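\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\vi}{v_{int}}

\title{Extremal Animals in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperbolic 3-space has four regular honeycombs with compact tiles. We ask how small the surface area of an animal made of $n$ of their tiles can be. For $\{4,3,5\}$, $\{5,3,4\}$ and $\{5,3,5\}$ we answer this exactly for every $n$. We construct three-dimensional spirals from two explicit substitutions, and prove that they simultaneously minimize the numbers of vertices, edges and faces. For the remaining honeycomb, $\{3,5,3\}$, we prove that no spiral can be extremal at every size. In all four honeycombs we show that the complete layered animals are unique extremal animals, and that the minimum surface area is $hn+\Theta(\log n)$. The Cheeger constant $h$ equals $\frac23\sqrt{14}$, $2\sqrt{14}$, $\frac23\sqrt{165}$ and $6\sqrt5$, respectively.
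\end{abstract}

\keywords{Extremal combinatorics, animals, polyforms, hyperbolic honeycombs, isoperimetric inequalities, Cheeger constants, substitutions.}

\maketitle

\section{Introduction}

An \emph{animal} is a finite set of tiles of a tessellation whose union has connected interior. It is \emph{extremal} if no animal with the same number of tiles has a smaller boundary. Harary and Harborth \cite{HH} showed that, in the regular tessellations of the Euclidean plane, laying tiles along a spiral produces extremal animals of every size. Malen, Rold\'an and Toal\'a-Enr\'iquez \cite{MRT} proved the same for all regular tessellations of the hyperbolic plane, and showed that animals made of complete layers are unique extremal animals. They ended by asking about higher dimensions, where the layered animals have an obvious analogue but the spirals between them do not.

The planar problem is now well understood. Rold\'an and Toal\'a-Enr\'iquez \cite{RT} found a closed formula for the minimum perimeter, which is linear in the number of tiles up to a bounded error. Its slope is the Cheeger constant, computed earlier by H\"aggstr\"om, Jonasson and Lyons \cite{HJL} and by Higuchi and Shirai \cite{HS}. Further results on planar minimizers are in \cite{DJR,SaSw}.

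In three dimensions, the problem is solved for the Euclidean honeycomb of cubes \cite{AB,BL}. For hyperbolic honeycombs, N\'emeth \cite{Ne} computed the growth rates of successive layers, and Boyle and Kulp \cite{BK} described the layers by inflation rules. As far as we know, neither the minimum surface area nor the Cheeger constant has been determined for any regular honeycomb of hyperbolic 3-space with compact tiles.

There are four such honeycombs \cite{Cox}. In the honeycomb $\{p,q,r\}$, the tiles are regular polyhedra $\{p,q\}$, and $r$ of them surround each edge. The tiles of $\{4,3,5\}$ are cubes, those of $\{5,3,4\}$ and $\{5,3,5\}$ are dodecahedra, and those of $\{3,5,3\}$ are icosahedra. We solve the problem for every number of tiles in the first three, show that the fourth has no extremal spiral, and find the Cheeger constants of all four.

\subsection{Main Results}

Throughout, $X=\{p,q,r\}$ is one of the four honeycombs and $X'=\{r,q,p\}$ is its dual. We identify each vertex of $X$ with the tile of $X'$ centered at it, and vice versa. For a finite set $A$ of tiles of $X$, let $V(A)$ be the set of vertices of these tiles. Thus $V(A)$ is a set of tiles of $X'$.

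A vertex, edge or face is \emph{interior} to $A$ if all tiles containing it belong to $A$. Let $e(A)$ be the number of interior faces, and let $F$ be the number of faces of a tile. The \emph{surface area} of $A$ is
\[ \partial(A)=F|A|-2e(A). \]
We write $\PP_X(n)$ for its minimum over all sets of $n$ tiles. We will see that the minimum is attained by an animal.

\begin{defn}
The \emph{complete layered animals} are defined by letting $A_X(1)$ be a single tile and $A_X(k+1)=V(A_{X'}(k))$.
\end{defn}

So $A_X(2)$ consists of the tiles around a vertex, and $A_X(k+2)$ consists of all tiles that meet $A_X(k)$.

\begin{thm}\label{thm:layers}
In each of the four honeycombs and for every $k\geq1$, the animal $A_X(k)$ is extremal. Up to symmetries of $X$, it is the only extremal animal of its size.
\end{thm}

The spirals that interpolate between these animals are governed by two substitutions, one for the cube and one for the dodecahedron:
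\[
\begin{array}{ll}
\sigma_4(0)=01121223,\qquad & \sigma_5(0)=01112112121212212223,\\
\sigma_4(1)=1223, & \sigma_5(1)=112121212212223,\\
\sigma_4(2)=23, & \sigma_5(2)=121212212223,\\
\sigma_4(3)=3, & \sigma_5(3)=1212212223.
\end{array}
\]
For $X=\{p,3,r\}$, let $w=w_1w_2\cdots$ be the unique infinite word with $w_1=0$ and $w=\sigma_r(\sigma_p(w))$. The following is our principal result.

\begin{thm}\label{thm:spiral}
Let $X$ be $\{4,3,5\}$, $\{5,3,4\}$ or $\{5,3,5\}$. The tiles of $X$ can be listed as $T_1,T_2,\dots$ so that $T_n$ shares exactly $w_n$ faces with earlier tiles, and so that the following holds for every $n$. Among all sets of $n$ tiles, the \emph{spiral} $S_X(n)=\{T_1,\dots,T_n\}$ has the fewest vertices, edges and faces, and the most interior vertices, edges and faces. In particular,
\[ \PP_X(n)=Fn-2(w_1+\dots+w_n). \]
\end{thm}

For example, for $\{5,3,4\}$ we have $w=01121223\,1223\,1223\,1223\,23\cdots$, so $\PP_X(22)=264-82=182$. A prefix of $w$ of length $n$ is a concatenation of $O(\log n)$ iterated images of letters. Hence the formula can be evaluated in $O(\log n)$ arithmetic operations.

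The icosahedral honeycomb behaves differently.

\begin{thm}\label{thm:nospiral}
In $\{3,5,3\}$, no extremal animal with $45$ tiles contains an extremal animal with $40$ tiles. Hence there is no ordering of the tiles whose initial segments are all extremal.
\end{thm}

Nested minimizers also fail to exist in some Cayley graphs of $\mathbb Z^d$ \cite{StSw}. Here their absence does not prevent us from finding the \emph{Cheeger constant} $h_X=\inf_A\partial(A)/|A|$.

\begin{thm}\label{thm:cheeger}
In each of the four honeycombs,
\[ \PP_X(n)=h_Xn+\Theta(\log n),\qquad h_X=\frac{2\beta_X}{p-2}\sqrt{1-\frac{4}{\beta_X\beta_{X'}}}, \]
where $\beta_X$, and the resulting value of $h_X$, are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
X&\{4,3,5\}&\{5,3,4\}&\{5,3,5\}&\{3,5,3\}\\ \hline
\beta_X&8/3&12&13&7\\
h_X&\frac23\sqrt{14}&2\sqrt{14}&\frac23\sqrt{165}&6\sqrt5
\end{array}
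\]
\end{thm}

The error term is positive and, unlike in the plane, unbounded. This matches the behavior of round balls in $\mathbb H^3$: a ball of large volume $n$ has area $2n+2\pi\log n+O(1)$.

Our proofs use several existing ideas. The induction that alternates between a tessellation and its dual is taken from \cite{MRT}, and duality is also the basis of \cite{HJL}. We simplify competitors by Harper's stabilization \cite{Ha}. We then sort their tiles by the number of earlier neighbors, as one does for the $h$-vector of a polytope \cite{Zi}. In the plane, this leaves one free parameter once the number of tiles is fixed. In space it leaves at least two, and surface area alone no longer carries the induction. The main new step is Proposition \ref{prop:main}, a system of inequalities in the spirit of Macaulay's theorem that does pass from a honeycomb to its dual.

Section 2 contains the preliminaries. We construct the spirals in Section 3 and prove their extremality in Section 4. Section 5 treats $\{3,5,3\}$. Theorems \ref{thm:layers} and \ref{thm:cheeger} are proved in Sections 6 and 7, and Section 8 describes what remains open.

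\section{Definitions and Preliminary Results}

A \emph{cell} is a vertex, edge, face or tile. Two tiles are \emph{neighbors} if they share a face, that is, if they are joined by an edge of $X'$. The tiles containing a cell are the vertices of the dual cell. Let $I(A)$ be the set of interior vertices of $A$, and put $v(A)=|V(A)|$ and $\vi(A)=|I(A)|$.

We often view a set $A$ of tiles of $X'$ as a set of vertices of $X$. Then $e(A)$ counts the edges of $X$ with both ends in $A$, and $I(A)$ is the set of tiles of $X$ with all their vertices in $A$.

\subsection{Admissible enumerations}

Given an enumeration of the tiles of $X$, a face of a tile $T$ is \emph{glued} if $T$ shares it with an earlier tile. The \emph{type} of $T$ is its number of glued faces. A cell of $T$ is \emph{old} in $T$ if it lies in an earlier tile, and \emph{new} in $T$ otherwise.

\begin{defn}\label{def:adm}
The enumeration is \emph{admissible} if:
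\begin{enumerate}
\item[(a)] only the first tile has type $0$;
\item[(b)] among the tiles containing a given edge or vertex, all but the first have an earlier neighbor, and all but the last have a later neighbor;
\item[(c)] when $q=3$, the glued faces of each tile have a common vertex.
\end{enumerate}
A finite set of tiles is \emph{closed} if it contains all earlier neighbors of its members.
\end{defn}

By (b), the old cells of $T$ are those lying in its glued faces, and $T$ is the last tile at a cell exactly when all faces of $T$ containing that cell are glued. Also by (b), a closed set contains some tile at a cell if and only if it contains the first one. It contains all of them if and only if it contains the last one. So the parameters of a closed set are sums of contributions of its tiles. For $q=3$ the contributions are:
\begin{equation}\label{eq:table}
\begin{array}{l|cccc}
\text{type}&0&1&2&3\\ \hline
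\text{interior faces}&0&1&2&3\\
\text{interior edges}&0&0&1&3\\
\text{interior vertices}&0&0&0&1\\
\text{faces}&F&F-1&F-2&F-3\\
\text{edges (cube; dodecahedron)}&12;\,30&8;\,25&5;\,21&3;\,18\\
\text{vertices (cube; dodecahedron)}&8;\,20&4;\,15&2;\,12&1;\,10
\end{array}
\end{equation}

\begin{rmk}\label{rmk:full}
When $q=3$, a cell of $T$ whose vertices are all old is itself old. This is seen by inspecting one, two or three faces at a vertex of a cube or a dodecahedron.
\end{rmk}

\subsection{Stable sets}

Fix a point $o$ that is not equidistant from any two centers of cells. The \emph{height} of a cell is the distance from $o$ to its center. A \emph{reflection} will always be a reflection in a plane that preserves $X$, and hence $X'$. A finite set of cells is \emph{stable} if, whenever a reflection takes one of its members to a lower cell, that cell is also a member.

\begin{rmk}\label{rmk:mirror}
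If a reflection $\rho$ does not preserve a cell $c$, then its mirror misses the relative interior of $c$. Therefore, if $\rho c$ is lower than $c$, and $\tilde c$ is a cell containing $c$ or contained in $c$, then $\rho\tilde c$ is either equal to $\tilde c$ or lower. In particular, if $A$ is a stable set of tiles, then $V(A)$ and $I(A)$ are stable.
\end{rmk}

Let $A^\rho$ be obtained from $A$ by replacing $T$ with $\rho T$ whenever $\rho T$ is lower than $T$ and is not in $A$. The next lemma is Harper's stabilization \cite{Ha}, applied to cells of all dimensions.

\begin{lem}\label{lem:stab}
The operation $A\mapsto A^\rho$ preserves size and inclusion. In each dimension, it does not increase the number of cells and does not decrease the number of interior cells. Any set, or pair of sets, is made stable by finitely many such operations.
\end{lem}

\begin{proof}
The first claim is clear. If $\rho c=c$, then the number of tiles of the set at $c$ is unchanged. Suppose that $\rho c$ is lower than $c$, and let $T$ contain $c$. By Remark \ref{rmk:mirror}, $T\in A^\rho$ exactly when both $T$ and $\rho T$ are in $A$, and $\rho T\in A^\rho$ exactly when at least one of them is.

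Hence if one of $c,\rho c$ is interior to $A$, then $\rho c$ is interior to $A^\rho$; and if both are interior to $A$, then both are interior to $A^\rho$. Likewise, if one of them is not a cell of $A$, then $c$ is not a cell of $A^\rho$; and if neither is a cell of $A$, then neither is a cell of $A^\rho$.

Finally, an operation that changes a set lowers the sum of its heights, and this can happen only finitely often.
\end{proof}

\begin{lem}\label{lem:height}
The enumeration of the tiles by increasing height is admissible. In $\{3,5,3\}$, any two glued faces of a tile are at distance at most $2$ in the adjacency graph of its faces.
\end{lem}

\begin{proof}
Neighbors are mirror images in their common face. So a face of $T$ is glued exactly when its plane separates $T$ from $o$, which gives (a). In the hyperboloid model, the vertices of a dual cell span a convex Euclidean polytope, and the hyperbolic cosine of the height is a linear function on them. This gives (b).

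Now put the center of $T$ at $(1,0,0,0)$, and let $R_0$ be its inradius. The outer unit normals of its faces are $\nu=(\sinh R_0,u\cosh R_0)$, where the unit vector $u$ runs over the vertices of the dual Platonic solid. For two faces,
\[ 1-\langle\nu,\tilde\nu\rangle=\tfrac12\cosh^2R_0\,|u-\tilde u|^2, \]
and this equals $1+\cos(2\pi/r)$ if they are adjacent. If $q=3$, then $r\geq4$, and $|u-\tilde u|^2$ is at least twice as large for non-adjacent faces as for adjacent ones. If $q=5$, then $r=3$, and $|u-\tilde u|^2$ is at least $3+\sqrt5>4$ times as large for faces at distance at least $3$.

In both cases $\langle\nu,\tilde\nu\rangle\leq-1$. Then $\nu+\tilde\nu$ lies in the closed future cone, so $\langle o,\nu+\tilde\nu\rangle<0$, and the two faces are not both glued. Pairwise adjacent faces of a cube or a dodecahedron have a common vertex, which gives (c).
\end{proof}

For stable sets, the words type, old and new always refer to this enumeration. Stable sets of tiles are closed, so the nonempty ones are animals. The tiles lower than $T$ form a stable set. Hence \emph{the old vertices of $T$ are the vertices of $T$ that belong to a certain stable set}.

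\begin{lem}\label{lem:ico}
The twelve vertices of an icosahedral tile, or the twelve faces of a dodecahedral tile, can be labeled $x_1,\dots,x_{12}$ so that $x_l$ is adjacent to exactly the following smaller labels:
\[
\begin{array}{llll}
x_2:1 & x_3:1,2 & x_4:1,2 & x_5:1,3\\
x_6:1,4,5 & x_7:2,3 & x_8:2,4,7 & x_9:3,5,7\\
x_{10}:4,6,8\quad & x_{11}:5,6,9,10\quad & x_{12}:7,8,9,10,11,\quad&
\end{array}
\]
and so that heights increase with the label, except that $x_7$ may be lower than $x_6$. A stable set meets these twelve cells in $\{x_1,\dots,x_l\}$ for some $0\le l\le12$, or in $\{x_1,\dots,x_5,x_7\}$.
\end{lem}

\begin{proof}
At the center of the tile, let $u_l$ and $\xi$ be the unit vectors pointing to the center of $x_l$ and to $o$. The height of $x_l$ is a decreasing function of $\xi\cdot u_l$. By symmetry, we can choose the labeling so that $\xi$ is a nonnegative combination of $u_1$, $u_1+u_2$ and $u_1+u_2+u_3$. With $s=1/\sqrt5$, the products of these three vectors with $u_1,\dots,u_6$ are
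\[ (1,s,s,s,s,s),\quad(1+s,1+s,2s,2s,0,0),\quad(1+2s,1+2s,1+2s,s,s,-s). \]
Since $u_{13-l}=-u_l$, the order of the heights follows. Any two of the twelve cells that are not opposite are exchanged by a reflection, which gives the last claim.
\end{proof}

\section{$\{p,3,r\}$-spiral animals}

In this section and the next, $q=3$. We first number the vertices of a single tile. For the cube $\{0,1\}^3$ we use the binary order. For the dodecahedron we use the numbering in which the faces are the cycles
\begin{equation}\label{eq:dodec}
\begin{array}{lll}
(1,2,3,4,5),&(1,2,6,7,8),&(1,5,10,9,8),\\
(4,5,10,11,12),&(3,4,12,13,14),&(2,3,14,15,6),\\
(7,8,9,16,17),&(9,10,11,18,16),&(11,12,13,19,18),\\
(13,14,15,20,19),&(6,7,17,20,15),&(16,17,20,19,18).
\end{array}
\end{equation}
In both cases the numbers of preceding neighbors spell $\sigma_p(0)$. The tile and each of its faces have exactly one \emph{local maximum}, meaning a vertex that comes after all its neighbors in that cell. Moreover, the three faces at the first vertex can be ordered so that the vertices of the first $j$ of them form an initial segment, for $j=1,2,3$. The remaining vertices spell $\sigma_p(j)$.

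For every tile of $X$ or $X'$, and every set of its faces with a common vertex, fix such a \emph{standard numbering} in which the vertices of these faces come first. Given an admissible enumeration of the tiles of $X$, list the new vertices of the first tile, then those of the second, and so on. Within each tile, use the standard numbering determined by its glued faces. We call this list the \emph{inflation} of the enumeration.

\begin{lem}\label{lem:inflate}
If an admissible enumeration has types $j_1j_2\cdots$, then its inflation is an admissible enumeration of the tiles of $X'$, with types $\sigma_p(j_1)\sigma_p(j_2)\cdots$.
\end{lem}

\begin{proof}
Let the vertex $x$ be new in $T$. The vertices of $T$ listed before $x$ are exactly those that precede it in the standard numbering. Let $y$ be any earlier neighbor of $x$, and let $\tilde T$ be the first tile containing the edge $xy$. By Remark \ref{rmk:full}, one of $x,y$ is new in $\tilde T$. Hence the later one, $x$, is new in $\tilde T$, and $\tilde T=T$. So all edges from $x$ to earlier vertices lie in $T$. This gives the stated types, as well as (a) and (c).

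For (b), we must show that each face or tile $c$ of $X$ has just one local maximum and one local minimum. Let $x$ be a local maximum of $c$, and let $x$ be new in $T$. All edges of $c$ at $x$ lie in $T$, so $c\subseteq T$. Then $x$ is the last vertex of $c$ in the standard numbering of $T$, and hence in the list. So local maxima are unique.

It follows that a vertex with $k$ earlier neighbors in $c$ is the last vertex of exactly $\binom kd$ cells of dimension $d$ in $c$. Euler's formula for $c$ now reads $\sum_x(1-1)^{k(x)}=1$. Thus exactly one vertex has $k=0$.
\end{proof}

Let $T_1$ be the lowest tile of $X$ and let $T_1'$ be one of its vertices. Arrange that, when there are no glued faces, the standard numbering of $T_1$ starts at $T_1'$ and that of $T_1'$ starts at $T_1$. Let $\mathcal E_0$ be the enumeration by height, and let $\mathcal E_{k+1}$ be the inflation of $\mathcal E_k$. If two enumerations agree in their first $m\geq1$ terms, then their inflations agree in more than $m$ terms. Since $\mathcal E_0$ and $\mathcal E_2$ both start at $T_1$, the sequences $\mathcal E_{2k}$ and $\mathcal E_{2k+1}$ converge term by term.

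\begin{defn}
The \emph{spirals} $S_X(n)$ and $S_{X'}(n)$ are the sets of the first $n$ terms of these two limits.
\end{defn}

Each spiral is an initial segment of an admissible enumeration. The types along the two limits spell $w$ and $w'=\sigma_p(w)$. We call $\sigma_p(w_m)$ the $m$-th \emph{block} of $w'$. If the first $n$ letters of $w'$ contain exactly $m$ complete blocks, of total length $n'$, then
\begin{equation}\label{eq:VI}
I(S_{X'}(n))=S_X(m),\qquad V(S_X(m))=S_{X'}(n').
\end{equation}
The same holds with $X$ and $X'$ exchanged. In particular, the complete layered animals are spirals, so every tile occurs in the limit.

\section{Proof of Theorem \ref{thm:spiral}}

For a stable set $A$, let $g_j(A)$ be its number of tiles of type $j$, and let $G_t(A)=\sum_{j<t}g_j(A)$. Thus $G_t(A)=|A|$ for $t\geq4$. We write $g_j(n)$ and $G_t(n)$ for the corresponding counts among the first $n$ letters of $w$, and $g_j'(n)$ for the counts in $w'$.

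Put $M=F-3$. Then
\begin{equation}\label{eq:groups}
\sigma_p(j)=(1^{a_{j+1}}2)(1^{a_{j+2}}2)\cdots(1^{a_M}2)\,3,
\end{equation}
preceded by the letter $0$ when $j=0$, where
\[ (a_1,\dots,a_M)=(2,1,0)\ \text{ if }p=4,\qquad (a_1,\dots,a_M)=(3,2,1,1,1,0,1,0,0)\ \text{ if }p=5. \]
We call $1^{a_t}2$ \emph{group $t$}. It occurs in $\sigma_p(j)$ exactly when $j<t$, so it occurs $G_t(m)$ times in the first $m$ blocks of $w'$. The next lemma gives a similar description of an arbitrary stable set.

\begin{lem}\label{lem:levels}
Let $A$ be a stable set of vertices of $X$. For $1\le t\le M$, let $B_t$ be the set of tiles of $X$ that have at least $t$ faces with all their vertices in $A$. Then $B_1\supseteq\dots\supseteq B_M\supseteq I(A)$ are stable, and
\[ g_3(A)=|I(A)|,\qquad g_2(A)=\sum_{t=1}^MG_t(B_t),\qquad g_1(A)\geq\sum_{t=1}^Ma_tG_t(B_t). \]
\end{lem}

\begin{proof}
Stability follows from Remark \ref{rmk:mirror}, and the first equality from \eqref{eq:table}.

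Define the \emph{index} of a vertex in a tile $T$ to be its number of lower neighbors in $T$. If $x$ is new in $T$, then its type equals its index in $T$. Indeed, let $y$ be a lower neighbor of $x$, and let $\tilde T$ be the first tile containing $xy$. If $x$ were old in $\tilde T$, then by stability so would be $y$, contrary to Remark \ref{rmk:full}. Hence $\tilde T=T$.

Fix a tile $T$ of type $j$, and suppose that exactly $k$ of its faces have all their vertices in $A$. These are the faces of $T$ in a stable set of faces. By Remark \ref{rmk:full}, the same is true of the $j\le3$ glued faces. One of these two families contains the other. For the dodecahedron this follows from Lemma \ref{lem:ico}. For the cube it holds because any two faces are exchanged by a reflection.

Taking the highest vertex is a bijection from the $M$ faces that avoid the top vertex of $T$ to the vertices of index $2$. A stable set contains that vertex if and only if it contains all vertices of the face. So the number of new vertices of $T$ of index $2$ in $A$ is the number of $t$ with $j<t\leq\min(k,M)$.

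Next, the first $k$ faces of the dodecahedron in Lemma \ref{lem:ico} have
\[ 5,\,8,\,10,\,12,\,14,\,15,\,17,\,18,\,19 \]
vertices for $k=1,\dots,9$, and the exceptional family of six faces has $16$. For the cube the numbers are $4,6,7$. In every case there are at least $1+k+a_1+\dots+a_k$ vertices. If $1\le k\le M$, then $A$ contains one vertex of $T$ of index $0$, exactly $k$ of index $2$, and none of index $3$. So it contains at least $a_1+\dots+a_k$ of index $1$. If $k>M$, then $A$ contains all vertices of $T$, and $a_1+\dots+a_M$ of them have index $1$.

By the same count, exactly $a_1+\dots+a_j$ old vertices of $T$ have index $1$. Hence at least $\sum_{j<t\leq\min(k,M)}a_t$ new vertices of $T$ of index $1$ lie in $A$. Summing over $T$ proves the lemma.
\end{proof}

The following proposition says that a stable set cannot get ahead of the spiral in one type without keeping up with it in all lower types.

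\begin{prop}\label{prop:main}
For every $n\geq1$ and every stable set $A$ of tiles of $X$,
\begin{align}
g_j(A)>g_j(n-1)\ &\Longrightarrow\ g_i(A)\geq g_i(n)\quad\text{for all }i<j,\label{eq:M}\\
G_s(A)>G_s(n-1)\ &\Longrightarrow\ G_t(A)\geq G_t(n)\quad\text{for all }t\leq s.\label{eq:C}
\end{align}
\end{prop}

\begin{proof}
For a fixed $n$, \eqref{eq:M} implies \eqref{eq:C}. To see this, let $j<s$ be the largest type with $g_j(A)>g_j(n-1)$. Then $g_i(A)\geq g_i(n)$ for all $i\leq j$, which settles $t\leq j+1$. For $j+1<t\leq s$ we have
\[ G_t(A)-G_t(n-1)\geq G_s(A)-G_s(n-1)\geq1. \]

We prove \eqref{eq:M} by induction on $n$, for $X$ and $X'$ together. It holds for $i=0$, because a nonempty stable set contains the lowest tile. It therefore holds for $n=1$. Let $n\geq2$. By symmetry it is enough to treat $X'$. So let $A$ be a stable set of vertices of $X$ with $g_j(A)>g'_j(n-1)$, and let $1\leq i<j$. If $w'_n\neq i$, then $g'_i(n)=g'_i(n-1)$, and the statement for $n-1$ suffices. We may thus assume that $w'_n=i$.

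Let this letter lie in the $m$-th block. Then $m<n$, so \eqref{eq:C} is available for $X$ at $m$. Let $B_t$ be as in Lemma \ref{lem:levels}.

\smallskip
\emph{Case 1: $j=3$.} Each block contains a single $3$, at its end. So the hypothesis says that $|I(A)|>m-1$. By \eqref{eq:C},
\[ G_t(B_t)\geq G_t(I(A))\geq G_t(m)\quad\text{for every }t. \]
By Lemma \ref{lem:levels} and \eqref{eq:groups}, $g_i(A)$ is at least the number of letters $i$ in the first $m$ blocks. This is at least $g_i'(n)$.

\smallskip
\emph{Case 2: $j=2$ and $i=1$.} Let $w_n'$ lie in group $k$ of its block, and put
\[ z_t=\begin{cases}G_t(B_t)-G_t(m)&\text{if }t\leq k,\\ G_t(B_t)-G_t(m-1)&\text{if }t>k.\end{cases} \]
The subtracted term counts the occurrences of group $t$ in $w'$ up to the end of the group containing $w_n'$. By Lemma \ref{lem:levels}, the hypothesis says that $\sum z_t\geq0$, and it suffices to prove that $\sum a_tz_t\geq0$.

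Since $G_k(m)>G_k(m-1)$ and $\sum z_t\ge0$, there is a largest $s$ with $G_s(B_s)>G_s(m-1)$. For $t\leq s$, \eqref{eq:C} gives $G_t(B_t)\geq G_t(B_s)\geq G_t(m)$. Hence
\[ z_t\geq0\ \text{ for }t\leq s,\qquad z_t\leq0\ \text{ for }t>s. \]
Unless $p=5$ and $s=6$, there is a number $\theta\geq0$ with $a_t\geq\theta$ for $t\leq s$ and $a_t\leq\theta$ for $t>s$. Then $\sum a_tz_t\geq\theta\sum z_t\geq0$.

If $p=5$ and $s=6$, then
\begin{align*}
2\sum a_tz_t\geq\sum(2a_t-1)z_t&=5z_1+3z_2+z_3+z_4+(z_5-z_6)+(z_7-z_8)-z_9\\
&\geq(z_5-z_6)+(z_7-z_8).
\end{align*}
For $t\geq4$ we have $G_t(B_t)=|B_t|\geq|B_{t+1}|$. So $z_t-z_{t+1}\geq0$ if $t\ne k$, and $z_t-z_{t+1}\geq-1$ if $t=k$. Thus $2\sum a_tz_t\geq-1$. As the sum is an integer, it is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spiral}]
By Lemma \ref{lem:stab}, it suffices to compare $S_X(n)$ with a stable set $A$ of $n$ tiles. Since $G_4(A)=n>G_4(n-1)$, \eqref{eq:C} gives $G_t(A)\geq G_t(n)$ for $t=1,2,3$. For any row $(c_0,c_1,c_2,c_3)$ of \eqref{eq:table},
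\begin{equation}\label{eq:abel}
\sum_jc_jg_j(A)-\sum_jc_jg_j(n)=\sum_{t=1}^3(c_{t-1}-c_t)\bigl(G_t(A)-G_t(n)\bigr).
\end{equation}
The rows for interior cells are nondecreasing and the others are decreasing, which proves the theorem.
\end{proof}

\section{Icosahedral animals}

In this section $X=\{3,5,3\}$, so every statement applies to $X'$ as well. We label the vertices of each tile as in Lemma \ref{lem:ico}, and name its faces by their labels.

\begin{lem}\label{lem:glued}
The glued faces of a tile are either the first $j$ of $123$, $124$, $135$, $146$, $156$, for some $0\leq j\leq5$, or the four faces $123$, $124$, $135$, $237$.
\end{lem}

\begin{proof}
In the notation of Lemma \ref{lem:ico}, the plane of a face $abc$ separates the tile from $o$ exactly when $\xi\cdot(u_a+u_b+u_c)$ exceeds a threshold that does not depend on the face. This quantity decreases along $123,124,135,146,156$ and along $135,237$. The sorted labels of any other face are at least $2,4,8$, so that face comes after both $146$ and $237$. These two faces are at distance $3$. By Lemma \ref{lem:height} they are not both glued.
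\end{proof}

Thus $x_8,\dots,x_{12}$ are always new, and so $I(V(B))=B$ for every stable set $B$ of tiles. Remark \ref{rmk:full} remains true with one exception. If the glued faces are $123,124,135,146$, then the edge $x_5x_6$ and the face $156$ are new although their vertices are old. We then call $x_5x_6$ an \emph{exceptional edge}.

A tile of type $1\le j\le4$ has $10-j$ new vertices and $29-2j$ new edges. For type $0$ these numbers are $12$ and $30$, and for type $5$ they are $6$ and $20$. A tile of type $5$ contributes one interior vertex, and the other types contribute none. For nonempty $A$, define
\begin{equation}\label{eq:D}
D(A)=3|A|-e(A)+2\vi(A)+2.
\end{equation}
Summing over tiles, a nonempty stable set $B$ has $29|B|-2e(B)+\vi(B)+1$ edges, and
\begin{equation}\label{eq:v}
v(B)=10|B|-e(B)+\vi(B)+2=7|B|-\vi(B)+D(B).
\end{equation}
All these edges are counted by $e(V(B))$. Substituting in \eqref{eq:D} gives
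\begin{equation}\label{eq:DV}
D(V(B))\leq D(B)+5,
\end{equation}
with equality exactly when every edge with both ends in $V(B)$ is an edge of $B$.

For a bound in the other direction, we pass to the tiles that are at least half filled, in the following sense.

\begin{lem}\label{lem:half}
Let $A$ be a nonempty stable set of vertices, and let $B$ be the set of tiles whose vertex $x_6$ lies in $A$. Then $B$ is stable, and:
\begin{enumerate}
\item if $B\neq\emptyset$, then $D(A)\geq D(B)+5+|A\setminus V(B)|$;
\item if $B=\emptyset$ and $|A|\geq2$, then $D(A)\geq|A|+5$;
\item in all cases, $D(A)\geq5$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:ico}, $T\in B$ if and only if $A$ contains some vertex of $T$ together with its five neighbors in $T$. So $B$ is stable by Remark \ref{rmk:mirror}.

Write $D(A)=2+\sum_Td_T$ by charging each vertex, edge and tile counted in \eqref{eq:D} to the tile in which it is new. Within a tile, charge each edge to its end with the larger label, and charge the tile itself to $x_{12}$. Then a new vertex $x_l\in A$ contributes $\omega_l$ to $d_T$, where
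\[ (\omega_1,\dots,\omega_{12})=(3,2,1,1,1,0,1,0,0,0,-1,0). \]
The only other contribution is $-1$, when $T\in B$ has an exceptional edge.

If $T\in B$, the vertices of $T$ missing from $A$ form a final segment of $x_7,\dots,x_{12}$. The weights of the new ones among them have sum at most $0$. So $d_T$ is at least the value it would take if no vertex of $T$ were missing. By the computation that gave \eqref{eq:DV}, these values sum to $D(B)+3$ over $B\ne\emptyset$. If $T\notin B$, then only $x_1,\dots,x_5,x_7$ can lie in $A$, and each has weight at least $1$. This proves (1).

The vertices $x_1$ and $x_2$ are new only in the lowest tile, so all other vertices of $X$ have at least two lower neighbors. Hence $A$ contains these two vertices if $|A|\geq2$, and (2) follows.

For (3), let a tile have height $d$ and circumradius $R$. Here $\cosh R=1+\sqrt5/2>2$ \cite{Cox}. The vectors $u_2,\dots,u_6$ have mean $u_1/\sqrt5$, so $\xi\cdot u_6\leq1/\sqrt5$. By the law of cosines, the height $d_6$ of its vertex $x_6$ satisfies
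\[ \cosh d_6\geq(1-1/\sqrt5)\cosh R\cosh d>\cosh d. \]
So the greatest height in $B$ is less than that in $A$. Since $D=5$ for a singleton, (3) follows from (1) and (2) by induction on the greatest height.
\end{proof}

Let $\lambda=(7+3\sqrt5)/2$, so that $\lambda+\lambda^{-1}=7$, and put $U(A)=\lambda|A|-\vi(A)$.

\begin{lem}\label{lem:U}
Let $\psi_1=0$ and $\psi_{k+1}=\lambda(\psi_k+5k-1)$. If $A$ is nonempty and stable, and $D(A)<5k$, then $U(A)\leq\psi_k$.
\end{lem}

\begin{proof}
The case $k=1$ is vacuous. Suppose that $D(A)\leq5k+4$, and let $B$ be as in Lemma \ref{lem:half}. If $B=\emptyset$, then $|A|\leq5k-1$, and $U(A)\leq\psi_{k+1}$.

Otherwise, put $l=|A\setminus V(B)|$, so that $D(B)+l\leq5k-1$. Each member of a stable set contributes $\lambda$ or $\lambda-1$ to $U$. By \eqref{eq:v} and induction,
\[ U(A)\leq U(A\cup V(B))\leq U(V(B))+\lambda l=\lambda\bigl(U(B)+D(B)+l\bigr)\leq\psi_{k+1}.\qedhere \]
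\end{proof}

From now on we start the layered animals at the lowest tiles of $X$ and $X'$, so that they are stable.

\begin{prop}\label{prop:ico}
Let $n_0=0$, $n_1=1$ and $n_{k+1}=7n_k-n_{k-1}+5k$. Every stable set $A$ of $n_k\ge1$ tiles satisfies $\vi(A)\leq n_{k-1}$ and $D(A)\geq5k$. The animal $A_X(k)$ has $n_k$ tiles and attains both bounds.
\end{prop}

\begin{proof}
This is clear for $k=1$. Assume it for $k$, and let $A$ be stable with $|A|=n_{k+1}$. If $\vi(A)\geq n_k$, let $B$ consist of the $n_k$ lowest members of $I(A)$. Then $B$ is stable, and $v(B)\geq n_{k+1}$ by \eqref{eq:v}. Hence $A=V(B)$ and $I(A)=B$. This shows that $\vi(A)\leq n_k$.

The numbers $U_k=\lambda n_k-n_{k-1}$ satisfy $U_1=\lambda$ and $U_{k+1}=\lambda(U_k+5k)$. So $U(A)\geq U_{k+1}>\psi_{k+1}$, and Lemma \ref{lem:U} gives $D(A)\geq5(k+1)$. Finally, \eqref{eq:v} and \eqref{eq:DV} show that $A_X(k+1)$ has $n_{k+1}$ tiles and attains both bounds.
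\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nospiral}]
We work with sets of vertices, and begin with two examples. The twenty neighbors of a vertex $z$ span a dodecahedral graph, whose pentagons correspond to the icosahedra at $z$. Number these neighbors as in \eqref{eq:dodec}, and take the icosahedra of the first five pentagons in order. After the first, they meet the union of their predecessors in $1,2,2,2$ triangles. So the first four have $37$ vertices and $107$ edges, and all five have $45$ vertices and $132$ edges. Adding the neighbors $13,14,15$ of $z$ to the first four instead gives $40$ vertices and at least $107+2+3+3=115$ edges.

Suppose that $\tilde A\subset A$ are extremal, of sizes $40$ and $45$. Then $e(\tilde A)\geq115$ and $e(A)\geq132$. By Lemma \ref{lem:stab}, we may assume that both sets are stable.

A stable set $B$ of five tiles has $D(B)\geq10$ by Lemma \ref{lem:half}(2), and so $v(B)\geq45$ by \eqref{eq:v}. As in the previous proof, it follows that $\vi(A)\leq5$, with equality only if $A=V(I(A))$. Therefore
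\[ U(A)\geq45\lambda-5>\lambda(4\lambda+9)=\psi_3, \]
and $D(A)\geq15$. Now \eqref{eq:D} gives $e(A)\leq122+2\vi(A)$. Hence $e(A)=132$ and $A=V(I(A))$.

Each of the five vertices of $A\setminus\tilde A$ thus lies in a tile of $I(A)$. If such a tile has $l\geq1$ vertices outside $\tilde A$, then $l\le5$, and by Lemma \ref{lem:ico} they are its last $l$ vertices. These are new in the tile, and they meet $5,9,12,15,18$ of its edges for $l=1,\dots,5$. Those edges are new in the tile too. However the five vertices are distributed among the tiles, removing them loses at least $18$ edges. So $e(\tilde A)\leq114$, a contradiction.
\end{proof}

\section{Uniqueness of the complete layered animals}

Now $X$ is any of the four honeycombs. We first prove uniqueness among stable sets, and then undo the stabilization.

\begin{lem}\label{lem:stableunique}
The animal $A_X(k)$ is extremal, and it is the only stable extremal animal of its size.
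\end{lem}

\begin{proof}
Let $A$ be stable with $|A|=|A_X(k)|$. Then $e(A)\leq e(A_X(k))$ and $v(A)\geq v(A_X(k))$, and equality in either one forces $\vi(A)=\vi(A_X(k))$. For $q=3$ this follows from \eqref{eq:abel}, since the rows for $e$ and $v$ are strictly monotone. For $\{3,5,3\}$ it follows from Proposition \ref{prop:ico}, \eqref{eq:D} and \eqref{eq:v}. By Lemma \ref{lem:stab}, $A_X(k)$ is extremal.

It remains to show that $\vi(A)=\vi(A_X(k))$ implies $A=A_X(k)$. This is clear for $k=1$. For $k\geq2$, the stable set $B=I(A)$ has the same size as $A_{X'}(k-1)$, and
\[ v(B)\leq|A|=v(A_{X'}(k-1)). \]
By the first paragraph, equality holds and $\vi(B)=\vi(A_{X'}(k-1))$. So $A=V(B)$, and $B=A_{X'}(k-1)$ by induction.
\end{proof}

\begin{lem}\label{lem:connected}
For every reflection $\rho$, the set $A_X(k)\setminus\rho A_X(k)$ is empty or connected.
\end{lem}

\begin{proof}
This is clear for $k=1$. Assume it for $B=A_X(k)$, and let $A=V(B)$.

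We first show that a face with all its vertices in $A$ is a face of $B$. Otherwise its first tile $T$ is not in $B$, so no new vertex of $T$ lies in $A$. Then the face is new in $T$ while its vertices are old. For $q=3$ this contradicts Remark \ref{rmk:full}. For $\{3,5,3\}$ the face contains an exceptional edge of $T$. This makes \eqref{eq:DV} strict, contrary to Proposition \ref{prop:ico}.

For $T\in B\setminus\rho B$, let $Y_T$ be the set of vertices of $T$ outside $\rho A$. The union of the sets $Y_T$ is $A\setminus\rho A$. The set $\rho A$ is stable for heights measured from $\rho o$. So each vertex of $Y_T$ is joined to the top vertex of $T$ by an ascending path in $Y_T$, and $Y_T$ is connected.

If $T,\tilde T\in B\setminus\rho B$ are neighbors, their common face is not a face of $\rho B$. It therefore has a vertex outside $\rho A$, which lies in $Y_T\cap Y_{\tilde T}$. Hence $A\setminus\rho A$ is empty or connected.
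\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layers}]
By Lemmas \ref{lem:stab} and \ref{lem:stableunique}, any extremal animal of this size is turned into $A_X(k)$ by finitely many operations $C\mapsto C^\rho$, none of which changes $e$. So it suffices to show that if $A=C^\rho$ is a copy of $A_X(k)$ and $e(C)=e(A)$, then $C$ is $A$ or $\rho A$.

The set $Z=A\setminus\rho A$ lies on the same side of the mirror as $o$. There is a partition $Z=Z_1\sqcup Z_2$ with
\[ C=(A\cap\rho A)\cup Z_1\cup\rho Z_2. \]
Tiles on opposite sides of a mirror are neighbors only if they are mirror images. So no tile of $Z_1$ is a neighbor of a tile of $\rho Z_2$. It follows that $e(A)-e(C)$ is the number of faces shared between $Z_1$ and $Z_2$. This number is zero, so by Lemma \ref{lem:connected} one of the two parts is empty.
\end{proof}

\section{Proof of Theorem \ref{thm:cheeger}}

Write $\beta=\beta_X$ and $\beta'=\beta_{X'}$. For a closed set $A$ of tiles of $X$, put
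\[ D(A)=\frac{v(A)+\vi(A)-\beta|A|}{p-2}. \]
By \eqref{eq:v}, this agrees with \eqref{eq:D} for nonempty stable sets in $\{3,5,3\}$. Put
\[ \eta=\sqrt{1-4/(\beta\beta')},\qquad \alpha=\beta(1+\eta)/2,\qquad \alpha'=\beta'(1+\eta)/2. \]
Then $\alpha,\alpha'>2$, $\alpha+1/\alpha'=\beta$ and $\alpha'+1/\alpha=\beta'$. Let $E(A)=|A|-\alpha'\vi(A)$. In $X'$, the functions $D$ and $E$ are defined symmetrically.

The tile contributions in \eqref{eq:table} and Section 5 give $(p-2)\partial(A)=2(v(A)-\vi(A)-2)$ for nonempty $A$. With $B=I(A)$, the definitions then yield
\begin{align}
\partial(A)&=\frac{2\beta\eta}{p-2}|A|+2D(A)+\frac4{p-2}\left(\frac{E(A)}{\alpha'}-1\right),\label{eq:area}\\
E(A)&=|A\setminus V(B)|+E(B)/\alpha+(r-2)D(B).\label{eq:E}
\end{align}
We estimate $D$ and $E$ in the two cases separately.

\smallskip
\emph{The case $q=3$.} Tiles of types $0,1,2,3$ contribute the following weights to $3D$:
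\[ \{4,3,5\}:\ (8,2,-1,-1),\qquad\{5,3,4\}:\ (8,3,0,-1),\qquad\{5,3,5\}:\ (7,2,-1,-2). \]
Three facts can be read off from the substitutions. For $j\geq1$, the weight of $\sigma_p(j)$ in $X'$ equals the weight of $j$ in $X$. The weight of $\sigma_p(0)$ is twice that of $0$. Every proper prefix of a block has nonnegative weight, even if an initial $0$ is omitted. By \eqref{eq:VI}, there is therefore a constant $K$ such that every nonempty spiral $A$ satisfies
\begin{equation}\label{eq:step}
|A\setminus V(I(A))|<20,\qquad D(A)\leq D(I(A))+K,
\end{equation}
and also $D(A)\geq D(I(A))+7/3$.

In particular $D\geq0$ on spirals, and \eqref{eq:E} gives $E\geq0$ by induction. Hence
\[ 2|I(A)|\leq|A|\leq20|I(A)|+20. \]
So iterating $I$ takes $S_X(n)$ to the empty set in $\Theta(\log n)$ steps, and $D(S_X(n))=\Theta(\log n)$. Summing the geometric series in \eqref{eq:E} gives $0\leq E(S_X(n))=O(\log n)$. Theorem \ref{thm:spiral} and \eqref{eq:area} now give the required estimate of $\PP_X(n)$.

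\smallskip
\emph{The case $X=\{3,5,3\}$.} Let $A$ be stable with $n$ tiles. Lemma \ref{lem:half}(3) and \eqref{eq:E} give $E(A)\geq0$ by induction on $n$. Since $U(A)\geq(\lambda-1)n$ and $\psi_k=O(\lambda^k)$, Lemma \ref{lem:U} gives $D(A)\geq5\log_\lambda n-O(1)$. With \eqref{eq:area} and Lemma \ref{lem:stab}, this proves the lower bound.

For the upper bound, take an enumeration of the tiles whose initial segments $B_1\subset B_2\subset\cdots$ are stable. List the vertices according to the first set $V(B_m)$ that contains them, breaking ties by height. The initial segments of this list are again stable. Iterating from the enumeration by height, we obtain two limiting enumerations, as in Section 3.

If $A$ is an initial segment of one of them, then $I(A)$ is an initial segment of the other. Moreover, \eqref{eq:step} holds, by \eqref{eq:DV} and because each tile makes a bounded contribution to $D$. As before, $D(A)$ and $E(A)$ are $O(\log|A|)$, and \eqref{eq:area} proves the upper bound.

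\smallskip
Finally, $\PP_X$ is subadditive, since two sets can be placed far apart. Therefore
\[ h_X=\inf_n\frac{\PP_X(n)}{n}=\lim_{n\to\infty}\frac{\PP_X(n)}{n}=\frac{2\beta\eta}{p-2}. \]
This completes the proof. \qed

\section{Conclusions and open problems}

Theorems \ref{thm:spiral} and \ref{thm:nospiral} decide which compact regular honeycombs of hyperbolic 3-space have extremal spirals. For $\{3,5,3\}$ we have determined $\PP_X(n)$ exactly at the sizes of the layered animals, and up to $O(\log n)$ in general. An exact formula for all $n$ remains open. By Theorem \ref{thm:nospiral}, it cannot come from a single ordering of the tiles.

The counting question of Harary and Harborth \cite{HH} also makes sense in space. Theorem \ref{thm:layers} answers it at the sizes of the layered animals. For other sizes one would need to understand the equality cases of Lemma \ref{lem:stab} and Proposition \ref{prop:main}.

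Beyond dimension three there are only five compact regular hyperbolic honeycombs, all in $\mathbb H^4$ \cite{Cox}. Stabilization and duality are available there. The missing ingredient is a replacement for Lemma \ref{lem:ico} that describes stable sets in the $120$-cell. It would be interesting to know whether the layered animals are extremal in these five honeycombs as well.

\end{document}
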